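\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\def\DD{{\mathcal D}}
\def\UU{{\mathcal U}}
\def\RR{{\mathcal R}}
\def\ee{{\mathbf e}}
\def\nn{{\mathbf n}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Global branches and bifurcations of ejection-collision orbits\\
in the planar circular restricted three body problem,\\ for every mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study orbits of the planar circular restricted three body problem (CRTBP) which are ejected from one primary and collide with the other. We prove that such an orbit exists for every mass ratio $\mu\in(0,1)$ and every Jacobi constant $C\le2$. The constant $2$ is optimal: if $C>2$ and $\mu$ is small there is no such orbit. The orbits we find lie in a half disk whose diameter joins the primaries. They are unique there, transverse, and analytic in $(\mu,C)$. For every $\mu$ their branch continues to a value $C^*(\mu)>2$, where it meets a second branch in a nondegenerate saddle node bifurcation. Such bifurcations were established by Arioli and Mireles James, with computer assistance, for two mass ratios and on short intervals of energy. The present proofs use no computer.
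\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question about a gravitating system is which collisions can follow which. After regularization, the orbits leaving a collision and the orbits arriving at one form smooth manifolds, and the question is whether these manifolds meet. In the planar CRTBP at fixed energy they are surfaces in a three dimensional level set. Their intersections are the \emph{ejection-collision orbits}.

A good deal is known about homoclinic ejection-collision orbits, which begin and end at the same primary. They have been studied by perturbation methods \cite{Llibre,LL,SORS} and by Floer theory \cite{FZ,BF}. Heteroclinic orbits, which travel from one primary to the other, are harder to find. The analytic results known to us require a small mass ratio. They include the work of Llibre and of Lacomba and Llibre \cite{Llibre,LL}, and the recent work of Guardia, Lamas and Seara \cite{GLS}, where the Jacobi constant is of order $\mu$.

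Away from the perturbative regime, existence has been proved with computer assistance. Capi\'nski, Kepley and Mireles James \cite{CKM} obtained transverse heteroclinic orbits at fixed parameter values. Arioli and Mireles James \cite{AM}, whose work is the starting point of ours, obtained branches and bifurcations. For $\mu=1/2$ they found two branches, parameterized by $C$, which terminate in a saddle node at $C\approx2.0637$. For $\mu\approx0.01235$ they found the same picture at $C\approx2.0021$. In both cases the branches are validated on an interval of length less than $10^{-3}$.

Here we show that this picture occurs for every mass ratio, and that one of the branches extends over an entire half line of energies. We also explain why the bifurcation values lie just above $2$. The values $C\le2$ are exactly those at which the primaries are connected for all mass ratios.

The argument takes place in the half disk whose diameter joins the primaries, and has three main ingredients. Two monotone quantities, one for each primary, show that a connecting orbit in the half disk can touch its semicircle only if $C>2$. Two explicit supersolutions of a Riccati equation show that an orbit without conjugate points cannot touch the semicircle at all. Finally, an integral formula for the second derivative of the shooting function shows that the first degeneracy along the branch is a quadratic fold.

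The paper has the following plan. Section \ref{sec:crtbp} recalls the CRTBP and its regularization, and Section \ref{sec:results} states the results. Section \ref{sec:shoot} contains the a-priori bounds and the shooting equation. Section \ref{sec:var} studies the variational equation, and Section \ref{sec:bif} the bifurcation. The branches are assembled in Section \ref{sec:branches}, and optimality is proved in Section \ref{sec:kam}. Appendix \ref{sec:lit} has further comments on the literature and on the origin of the methods.

\section{The planar circular restricted three body problem}\label{sec:crtbp}

Let $\mu\in(0,1)$. In a rotating frame with complex coordinate $z=x+iy$, place the mass $m_1=1-\mu$ at $z=0$ and the mass $m_2=\mu$ at $z=1$. With $r_1=|z|$ and $r_2=|z-1|$, the equation of motion and the Jacobi constant are
\begin{equation}\label{eq:crtbp}
\ddot z+2i\dot z=\nabla\Omega,\qquad
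\Omega=\sum_{i=1}^2m_i\Big(\frac{r_i^2}{2}+\frac1{r_i}\Big),\qquad
C=2\Omega-v^2,\qquad v=|\dot z|.
\end{equation}
The position variable of \cite{AM} is $\mu-z$, and $C$ is normalized as it is there. Put
\[
g_i=r_i^{-3}-1,\qquad G=\sum m_ir_i^{-3},
\]
so that $\nabla\Omega=-m_1g_1z-m_2g_2(z-1)$ and $\Delta\Omega=2+G$. Let
\[
\DD=\{z:\ |z-\tfrac12|\le\tfrac12,\ y\ge0\}.
\]
Apart from the primaries, $\partial\DD$ consists of \emph{the segment} $(0,1)$ and \emph{the semicircle}. Away from the primaries we have $g_1,g_2>0$ on $\DD$.

\begin{definition}
An $m_1$ to $m_2$ ejection-collision orbit is a solution $z\colon(0,T)\to\mathbb C\setminus\{0,1\}$ of \eqref{eq:crtbp}, with $T<\infty$, $z(0^+)=0$ and $z(T^-)=1$. It is \emph{short} if it lies in $\DD$. A short orbit is \emph{interior} if it does not meet the semicircle.
\end{definition}

The symmetry $z(t)\mapsto\bar z(T-t)$ exchanges $m_1$ to $m_2$ orbits with $m_2$ to $m_1$ orbits, so we discuss only the former. The symmetry
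\begin{equation}\label{eq:sym}
z(t)\mapsto1-\bar z(T-t),\qquad \mu\mapsto1-\mu,
\end{equation}
takes short orbits to short orbits and exchanges the roles of the primaries.

\subsection{Regularized coordinates for both collisions}

We use the classical transformation of Thiele and Burrau \cite[Chapter 3]{Sz},
\[
z=\sin^2(\zeta/2),\qquad dt=r_1r_2\,d\tau,\qquad \zeta=\zeta_1+i\zeta_2 .
\]
Here $r_1,r_2=(\cosh\zeta_2\mp\cos\zeta_1)/2$ and $|dz/d\zeta|^2=r_1r_2$. The half strip $0<\zeta_1<\pi$, $\zeta_2>0$ is mapped onto the upper half plane, and the primaries correspond to $\zeta=0$ and $\zeta=\pi$. At level $C$, with a prime denoting $d/d\tau$, Equation \eqref{eq:crtbp} becomes
\[
\zeta''+2ir_1r_2\,\zeta'=\tfrac12\nabla W,\qquad |\zeta'|^2=W:=r_1r_2(2\Omega-C).
\]
The function $W$ is real analytic, with $W(0)=2m_1$ and $W(\pi)=2m_2$. The orbits ejected from $m_1$ are the solutions with
\[
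\zeta(0)=0,\qquad \zeta'(0)=\sqrt{2m_1}\,e^{ia/2}.
\]
They depend analytically on $(a,C,\mu)$. The parameter $a$ is the \emph{ejection angle}: $\arg z\to a$ as $t\to0$. Moreover
\begin{equation}\label{eq:sundman}
r_1\sim(9m_1/2)^{1/3}t^{2/3},\qquad v^2\sim2m_1/r_1,\qquad r_1/v\sim3t/2\qquad(t\to0),
\end{equation}
and similarly at a collision with $m_2$.

Near a short orbit we define the \emph{shooting function} $\Phi(a,C,\mu)$ as the value of $\zeta_2$ when the ejection orbit reaches $\zeta_1=\pi$. We show in Section \ref{sec:shoot} that it is well defined and analytic. Its zeros are ejection-collision orbits. The ejection and collision manifolds meet transversally in the energy level exactly when $\Phi_a\neq0$, and we then call the orbit \emph{transverse}.

\section{Statement of the main results}\label{sec:results}

A family of orbits is called analytic if its ejection angle is a real analytic function of the parameters.

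\begin{theorem}\label{th:exist}
For every $\mu\in(0,1)$ and every $C\le2$ there is exactly one short $m_1$ to $m_2$ ejection-collision orbit. It is transverse, and analytic in $(\mu,C)$.
\end{theorem}

The next theorem describes what becomes of this orbit when $C$ passes $2$.

\begin{theorem}\label{th:fold}
There is a real analytic function $C^*\colon(0,1)\to(2,\infty)$, with $C^*(\mu)=C^*(1-\mu)$, which has the following properties.
\begin{enumerate}
\item[(a)] A short ejection-collision orbit exists if and only if $C\le C^*(\mu)$.
\item[(b)] The orbits of Theorem \ref{th:exist} extend to an analytic family of transverse short orbits, defined for all $\mu\in(0,1)$ and all $C<C^*(\mu)$.
\item[(c)] For each $\mu$ there are $C_*\in(2,C^*(\mu))$ and a second analytic branch of transverse short orbits, distinct from the first and parameterized by $C\in[C_*,C^*(\mu))$. As $C\to C^*(\mu)$ both branches converge to one short orbit, at which
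\[
\Phi=\Phi_a=0,\qquad\Phi_{aa}<0,\qquad\Phi_C<0 .
\]
That is, they terminate in a nondegenerate saddle node bifurcation.
\end{enumerate}
\end{theorem}

The range of energies in Theorem \ref{th:exist} cannot be enlarged, even if orbits of arbitrary shape and length are allowed.

\begin{theorem}\label{th:sharp}
For every $\varepsilon>0$ there is $\mu_0>0$ such that, if $0<\mu<\mu_0$ and $C\ge2+\varepsilon$, no orbit is ejected from one primary and collides with the other. Consequently, the primaries are joined by an ejection-collision orbit at level $C$ for every mass ratio if and only if $C\le2$.
\end{theorem}

In particular $C^*(\mu)\to2$ as $\mu\to0$, so $C^*$ attains a maximum. For $C\le2$, Theorem \ref{th:exist} gives a branch parameterized by all mass ratios. For larger $C$ we obtain folds in the mass ratio.

\begin{corollary}\label{cor:mass}
Let $C\in(2,\max C^*)$ lie outside an exceptional set, whose only possible accumulation point is $2$. Then there are $\mu_*\in(0,1/2)$ and two analytic branches of short orbits at level $C$, parameterized by $\mu$ in an interval $(\mu_*,\mu_1)$, which terminate in a nondegenerate saddle node at $\mu_*$.
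\end{corollary}

Theorem \ref{th:fold} extends the conclusion of Theorems 3 and 4 of \cite{AM} from two mass ratios to all of them. The figures in \cite{AM} indicate that the bifurcation values enclosed there are values of $C^*$, though we do not prove this. Theorem 2 of \cite{AM} concerns longer orbits, at $C\approx3.2$, and is not covered by our results. We also leave open the exact number of short orbits for $2<C\le C^*(\mu)$, and the full set of energies at which longer orbits exist for a given $\mu$.

\section{A-priori bounds and the shooting equation}\label{sec:shoot}

For $z\in\DD$ let $\theta_1=\arg z$ and $\theta_2=-\arg(1-z)$. These are the angles at the primaries of the triangle $0,1,z$. Their sum $\beta=\theta_1+\theta_2$ is at most $\pi/2$, with equality exactly on the semicircle, and $y=r_1r_2\sin\beta$.

Along an orbit put $\omega_1=-\dot\theta_1$ and $\omega_2=\dot\theta_2$. The angular momentum $r_1^2(1-\omega_1)$ about $m_1$ has derivative $z\times\nabla\Omega=-m_2g_2y$, and it vanishes at collision with $m_1$. The same computation applies at $m_2$. So, for orbits ejected from $m_1$ at time $0$ and for orbits colliding with $m_2$ at time $T$ respectively,
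\begin{equation}\label{eq:angmom}
r_1^2(\omega_1-1)=m_2\int_0^tg_2y\,dt,\qquad
r_2^2(\omega_2-1)=m_1\int_t^Tg_1y\,dt .
\end{equation}
Write $\dot z=v\ee$, with $\ee=e^{i\phi}$ and $\nn=i\ee$. Define the angles $\alpha_1=\theta_1-\phi$ and $\alpha_2=\theta_2+\phi$, modulo $2\pi$. Then
\begin{equation}\label{eq:frame}
\frac z{r_1}=\cos\alpha_1\,\ee+\sin\alpha_1\,\nn,\qquad
\frac{z-1}{r_2}=-\cos\alpha_2\,\ee+\sin\alpha_2\,\nn,\qquad
r_i\omega_i=v\sin\alpha_i .
\end{equation}

\begin{lemma}\label{lem:shape}
Along a short orbit we have $y>0$, $\omega_i>1$, $v\ge1/2$, $0<\alpha_i<\pi/2$ and $\alpha_1+\alpha_2=\beta$. The limits $a=\theta_1(0^+)$ and $\theta_2(T^-)$ lie in $(0,\pi/2)$, and $C\le17/4$.
\end{lemma}

\begin{proof}
By \eqref{eq:angmom} we have $\omega_i\ge1$. So $\theta_1$ is nonnegative and strictly decreasing, hence positive. This gives $y>0$ and $a>0$, and then $\omega_i>1$.

By \eqref{eq:frame} we have $v\ge\max r_i\ge1/2$, and we may take $\alpha_i\in(0,\pi)$. Since $\alpha_1+\alpha_2\equiv\beta$ modulo $2\pi$, the two are equal.

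As $t\to0$ we have $g_2y=O(r_1^2)$, so $\omega_1\to1$. If $a=\pi/2$, then $r_1\le\cos\theta_1=O(t)$, which contradicts \eqref{eq:sundman}. The other endpoint is handled by \eqref{eq:sym}. Finally, when $r_1=r_2$ both lie in $[1/2,1]$, so $C\le2\Omega\le17/4$.
\end{proof}

The next lemma is where the number $2$ comes from.

\begin{lemma}\label{lem:two}
Every short orbit with $C\le2$ is interior.
\end{lemma}

\begin{proof}
Define
\[
k_1=m_2\Big(r_2^2+\frac2{r_2}-3\Big)-r_1^2(\omega_1^2-1),\qquad
k_2=m_1\Big(r_1^2+\frac2{r_1}-3\Big)-r_2^2(\omega_2^2-1).
\]
With $j=r_1^2(\omega_1-1)$ we have $r_1^2(\omega_1^2-1)=2j+j^2/r_1^2$. Using \eqref{eq:angmom} and $\dot r_2=-v\cos\alpha_2$, we get
\[
\dot k_1=2m_2g_2(r_2v\cos\alpha_2-\omega_1y)+2r_1\dot r_1(\omega_1-1)^2 .
\]
Now $\omega_1y=r_2v\sin\alpha_1\sin\beta$ and $\cos\alpha_2=\cos\beta\cos\alpha_1+\sin\beta\sin\alpha_1$. Therefore
\[
\dot k_1=2v\cos\alpha_1\big[m_2g_2r_2\cos\beta+r_1(\omega_1-1)^2\big]>0 .
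\]
Since $k_1(0^+)=0$, we have $k_1>0$ on $(0,T)$. By \eqref{eq:sym}, also $k_2>0$. On the other hand
\[
k_1+k_2=2\Omega-3-v^2(\sin^2\alpha_1+\sin^2\alpha_2)+r_1^2+r_2^2 .
\]
On the semicircle $\alpha_1+\alpha_2=\pi/2$ and $r_1^2+r_2^2=1$, so the right hand side equals $C-2$. Hence an orbit which meets the semicircle has $C>2$.
\end{proof}

Since $dz/d\zeta=\sqrt{z(1-z)}$ has argument $(\theta_1-\theta_2)/2$, along a short orbit we have
\[
\arg\zeta'=(\alpha_2-\alpha_1)/2\in(-\pi/4,\pi/4).
\]
Moreover $|\zeta'|^2=W$ is at least $r_1r_2/4$ along the orbit, and is close to $2m_i$ near $m_i$. Thus
\begin{equation}\label{eq:graph}
\zeta_1'\ge c>0,
\end{equation}
where $c$ is uniform for $(C,\mu)$ in compact sets. It follows that a short orbit, and all nearby ejection orbits, are graphs $\zeta_2=f(\zeta_1;a,C,\mu)$ over $[0,\pi]$, with $f$ analytic. The shooting function is $\Phi=f(\pi;a,C,\mu)$.

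\begin{lemma}\label{lem:compact}
The triples $(a,C,\mu)$ of short orbits with $(C,\mu)$ in a given compact set form a compact set. Near an interior short orbit, every zero of $\Phi$ is an interior short orbit.
\end{lemma}

\begin{proof}
By \eqref{eq:graph} the regularized durations are bounded. A limit of short orbits therefore runs from $\zeta=0$ to $\zeta=\pi$, lies over $\DD$, and satisfies \eqref{eq:graph}. So it has no intermediate collision, and is short.

For the second claim, an interior orbit avoids $\partial\DD$ between its endpoints. By Lemma \ref{lem:shape}, its tangent at each endpoint lies strictly inside the corner of the lift of $\DD$. These properties persist for $C^1$ close curves with the same endpoints.
\end{proof}

\section{The variational equation}\label{sec:var}

Subscripts $e,n$ on $\Omega$ denote the components of its gradient and Hessian in the frame $\ee,\nn$. Set
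\[
w=1-\Omega_n/v,\qquad\ell=\Omega_e/v,\qquad H=\Omega_{ee}-\Omega_{nn},\qquad\Lambda=2w^2+2\ell^2-G .
\]
Equation \eqref{eq:crtbp} gives
\begin{equation}\label{eq:dots}
\dot v=\ell v,\qquad\dot\phi=-1-w,\qquad\dot w=-\Omega_{en}-2\ell w,\qquad\dot\ell=\Omega_{ee}+w^2-1-\ell^2 .
\end{equation}
Along a short orbit, \eqref{eq:frame} gives
\begin{gather}
w-1=\sum m_ig_i\frac{\sin^2\alpha_i}{\omega_i}>0,\qquad
\ell=\sum(-1)^im_ig_i\frac{\sin\alpha_i\cos\alpha_i}{\omega_i},\label{eq:wl}\\
1-\Omega_{nn}=\tfrac12(H-G)=G-3\sum m_ir_i^{-3}\sin^2\alpha_i,\label{eq:nn}\\
H\sin\psi-2\Omega_{en}\cos\psi=3m_1r_1^{-3}\sin(\psi-2\alpha_1)+3m_2r_2^{-3}\sin(\psi+2\alpha_2)\qquad(\psi\in\mathbb R).\label{eq:hess}
\end{gather}
By \eqref{eq:sundman}, as $t\to0$,
\begin{equation}\label{eq:asym}
\alpha_1\sim3t/2,\qquad w\to3/2,\qquad\ell\sim-1/(3t),\qquad v\asymp t^{-1/3}.
\end{equation}
The same holds as $t\to T$, with $\alpha_2$, $-\ell$ and $T-t$ in place of $\alpha_1$, $\ell$ and $t$.

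\subsection{Jacobi fields}

Let $\epsilon$ be one of the parameters $a,C$. Near a short orbit, we differentiate the family of ejection orbits in the normal direction, by means of the vector field
\[
\delta=\partial_\epsilon-W^{-1}\Re(\bar\zeta'\,\partial_\epsilon\zeta)\,\partial_\tau
\]
on the $(\tau,\epsilon)$ plane. It is analytic, also at the collisions, and is tangent to $\tau=0$. With $Y=\Im(\bar\zeta'\,\partial_\epsilon\zeta)$ and $\xi=Y/v^2$ we have
\begin{equation}\label{eq:Y}
\delta\zeta=iY\zeta'/W,\qquad\delta z=v\xi\,\nn,\qquad\partial_\epsilon f=Y/\zeta_1'.
\end{equation}
Label the points of each orbit by a parameter $s$ with $\delta s=0$. Comparing components in $\delta(z_s)=(\delta z)_s$ gives $\delta\phi=\dot\xi+\ell\xi$ and $\delta(v\,dt)=(1+w)\xi\,v\,dt$. Put $\gamma=\delta C/(2v^2)$. Using $v^2=2\Omega-C$ and the definition of $w$, we find
\begin{equation}\label{eq:deltas}
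\frac{\delta v}v=(1-w)\xi-\gamma,\qquad
\frac{\delta(dt)}{dt}=2w\xi+\gamma,\qquad
\delta w=-\xi\Omega_{nn}+\ell\,\delta\phi+(1-w)\frac{\delta v}v .
\end{equation}
Applying $\delta$ to $\dot\phi=-1-w$ gives $(\delta\phi)^{\cdot}+(1+w)(2w\xi+\gamma)+\delta w=0$. By \eqref{eq:dots} this is
\begin{equation}\label{eq:xi}
\ddot\xi+2\ell\dot\xi+(4w^2+H)\xi=-w\,\delta C/v^2 .
\end{equation}
We need two equivalent forms. With $d\sigma=v^2dt=W\,d\tau$ and $\eta=v\xi$, they are
\begin{gather}
Y_{\sigma\sigma}+\Lambda v^{-4}\,Y=-wv^{-4}\,\delta C,\label{eq:jacobi}\\
\ddot\eta+\Theta\eta=-w\,\delta C/v,\qquad\Theta=3w^2+1-\Omega_{nn}.\label{eq:hill}
\end{gather}
A nonzero solution of \eqref{eq:jacobi} with $\delta C=0$ is a \emph{Jacobi field}.

The coefficient $\Lambda v^{-4}$ is bounded. Indeed, near $m_i$ both $2\ell^2=2|\nabla\Omega|^2/v^2-2(w-1)^2$ and $G$ equal $m_ir_i^{-3}+O(r_i^{-2})$. So Jacobi fields are $C^1$ in $\sigma$ up to the collisions, and their zeros are simple. For a Jacobi field vanishing at $t=0$, \eqref{eq:asym} gives
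\begin{equation}\label{eq:Yasym}
Y\asymp t^{1/3},\qquad\dot Y/Y\sim1/(3t),\qquad\dot\xi/\xi\sim1/t ,
\end{equation}
and similarly for one vanishing at $t=T$.

From now on, unless stated otherwise, $Y$ is the Jacobi field belonging to $\epsilon=a$. It has $Y(0)=0$ and $Y_\sigma(0)=1/2$. By \eqref{eq:Y}, $\Phi_a$ has the sign of $Y(T)$.

\begin{definition}
A short orbit is of \emph{lower type} if $Y>0$ on $(0,T]$. It is \emph{critical} if $Y>0$ on $(0,T)$ and $Y(T)=0$. It is of \emph{upper type} if $Y$ has a zero in $(0,T)$.
\end{definition}

Being of lower type, and being of upper type, are open conditions.

\subsection{Orbits without conjugate points are interior}

If $Y>0$ on $(0,T)$, define $R$ and $\chi\in(0,\pi)$ by
\[
R=\dot\xi/\xi=2w\cot\chi .
\]

\begin{lemma}\label{lem:prufer}
Along an orbit which is critical or of lower type,
\[
2\alpha_1<\chi<\pi-2\alpha_2,\qquad\dot\chi\ge2w .
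\]
In particular $\beta<\pi/2$, so the orbit is interior.
\end{lemma}

\begin{proof}
Let $\RR(\rho)=\dot\rho+2\ell\rho+\rho^2+4w^2+H$, so that $\RR(R)=0$. For any function $\psi$ with values in $(0,\pi)$, \eqref{eq:dots} gives
\begin{equation}\label{eq:ricc}
\RR(2w\cot\psi)=\frac{2w(2w-\dot\psi)}{\sin^2\psi}+\frac{H\sin\psi-2\Omega_{en}\cos\psi}{\sin\psi}.
\end{equation}
Take $\psi=2\alpha_1$ and $\psi=\pi-2\alpha_2$, that is, $R_1=2w\cot2\alpha_1$ and $R_2=-2w\cot2\alpha_2$. We have $\dot\alpha_1=1+w-\omega_1$ and $\dot\alpha_2=\omega_2-1-w$. So by \eqref{eq:hess}, for $\{i,j\}=\{1,2\}$,
\[
\RR(R_i)=\frac{4w(\omega_i-1)}{\sin^22\alpha_i}+\frac{3m_j\sin2\beta}{r_j^3\sin2\alpha_i}>0 .
\]
Let $\xi_i>0$ solve $\dot\xi_i=R_i\xi_i$, and put $N_i=v^2\xi\xi_i(R_i-R)$. Then $\dot N_i=v^2\xi\xi_i\,\RR(R_i)>0$.

As $t\to0$ we have $R\sim R_1\sim1/t$, so both $\xi$ and $\xi_1$ are $t^{1+o(1)}$, and $N_1\to0$. Hence $R<R_1$ on $(0,T)$.

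As $t\to T$ we have $R_2\sim-1/(T-t)$. If $Y(T)=0$, then $N_2\to0$ in the same way. If $Y(T)>0$, then $R=v^2Y_\sigma/Y-2\ell\sim-2/(3(T-t))$, so $N_2<0$ near $T$. In both cases $R_2<R$ on $(0,T)$.

This proves the bounds on $\chi$. They make \eqref{eq:hess} positive for $\psi=\chi$, and then \eqref{eq:ricc} gives $\dot\chi\ge2w$.
\end{proof}

\subsection{A bound on the number of conjugate points}

For $C\le2$ we have
\begin{equation}\label{eq:45}
\sum m_ig_ir_i^2\le\tfrac45v^2 .
\end{equation}
To see this it suffices to check that $5(1/r-r^2)\le4(r^2+2/r-2)$, or $9r^2+3/r\ge8$. By the arithmetic-geometric mean inequality, $9r^2+3/r\ge3(81/4)^{1/3}>8$.

\begin{lemma}\label{lem:index}
A short orbit with $C\le2$ is either transverse or critical. A short orbit with $C\le-61$ is of lower type.
\end{lemma}

\begin{proof}
We compare \eqref{eq:hill} with the equation for $y$, which is
\[
\ddot y+\Theta_0y=0,\qquad\Theta_0=G-1+2\dot x/y .
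\]
We have $\dot x=v(r_1\cos\alpha_1+r_2\cos\alpha_2)$, $y\le r_1r_2$, $\cos\alpha_1\ge\sin\alpha_2$ and $\cos\alpha_2\ge\sin\alpha_1$. Therefore
\[
\dot x/y\ge\omega_1+\omega_2>2,\qquad\dot x/y\ge v(\cos\alpha_1+\cos\alpha_2)\ge v .
\]
In particular $\Theta_0>4$. So $y$ is strictly concave, with a nondegenerate maximum at some time $t_0$.

Let $S=\sum m_ig_i\sin^2\alpha_i$. Since $v(w-1)=\sum m_ig_ir_i\sin\alpha_i$, the Cauchy--Schwarz inequality and \eqref{eq:45} give $(w-1)^2\le\frac45S$. Hence $w^2-S\le5-(w-5)^2/4\le5$. By \eqref{eq:nn},
\begin{equation}\label{eq:compare}
\Theta-\Theta_0<3(w^2-S)+1-2\dot x/y\le16-2\dot x/y<12 .
\end{equation}

We use the following form of Sturm comparison. Suppose that $\dot\rho+\rho^2+\Theta<0$ on $(t_1,t_2)\subset(0,T)$, and that $\rho=O(1/|t-t_k|)$ as $t\to t_k$, for $k=1,2$. Then no Jacobi field vanishes at both $t_1$ and $t_2$. For if one did, the corresponding $\eta$ would satisfy
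\[
(\eta\dot\eta-\rho\eta^2)^{\cdot}=(\dot\eta-\rho\eta)^2-(\dot\rho+\rho^2+\Theta)\eta^2>0\quad\text{almost everywhere},
\]
while $\eta\dot\eta-\rho\eta^2$ tends to $0$ at both ends. At a collision this last fact follows from \eqref{eq:Yasym}, which gives $\eta\asymp t^{2/3}$ and $\dot\eta=O(t^{-1/3})$.

Let $u=\dot y/y$, so that $\dot u+u^2=-\Theta_0$, and $u\sim2/(3t)$ as $t\to0$, with the analogous behavior at $T$. On $(0,t_0)$ and on $(t_0,T)$ the function $\rho=u-4/u$ satisfies
\[
\dot\rho+\rho^2=-\Theta_0-12-4(\Theta_0-4)/u^2<-\Theta .
\]
So $Y$ has at most one zero in each of $[0,t_0]$ and $[t_0,T]$. If $Y(T)=0$, the only zeros are $0$ and $T$, and the orbit is critical.

If $C\le-61$, then $v^2\ge3-C\ge64$, so $\dot x/y\ge8$, and \eqref{eq:compare} gives $\Theta<\Theta_0$. Taking $\rho=u$ shows that $Y$ has no zero in $(0,T]$.
\end{proof}

\section{The saddle node bifurcation}\label{sec:bif}

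\begin{proposition}\label{prop:fold}
At a critical orbit, $\Phi_a=0$, $\Phi_C<0$ and $\Phi_{aa}<0$.
\end{proposition}

\begin{proof}
We have $Y(T)=0$ and $Y_\sigma(T)<0$, so $\Phi_a=0$. Let $Y^C$ be the field belonging to $\epsilon=C$. It vanishes at $t=0$, and \eqref{eq:jacobi} gives
\[
-Y^C(T)\,Y_\sigma(T)=-\int_0^TwYv^{-2}\,dt<0 .
\]
Thus $Y^C(T)<0$, and $\Phi_C<0$ by \eqref{eq:Y}. The rest of the proof concerns $\Phi_{aa}$, and $\delta$ refers to $\epsilon=a$.

\smallskip\noindent\emph{Step 1: an integral formula.}
At the final collision $\delta\zeta=0$, so $\delta$ is tangent there to the curve $\zeta_1=\pi$ in the $(\tau,a)$ plane. By \eqref{eq:Y}, $\Phi_{aa}=\delta Y(T)/\zeta_1'$. The function
\[
M=Y\,\delta(Y_\sigma)-Y_\sigma\,\delta Y
\]
is continuous on $[0,T]$, with $M(0)=0$ and $M(T)=-Y_\sigma(T)\,\delta Y(T)$. So it suffices to show that $M(T)<0$.

On $(0,T)$ put $Q=\dot Y/Y=R+2\ell$ and $P=Y_\sigma/Y=Q/v^2$. Then $M=Y^2\,\delta P$ and $P_\sigma=-P^2-\Lambda v^{-4}$. By \eqref{eq:deltas} we have $\delta(d\sigma)=2\xi\,d\sigma$, so applying $\delta$ to the last equation gives
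\[
M_\sigma=-Y^2\big[2\xi(P^2+\Lambda v^{-4})+\delta(\Lambda v^{-4})\big].
\]
Since $\delta v=(1-w)\xi v$, this is
\begin{equation}\label{eq:M}
\dot M=-v^2\xi^3\,\Sigma_0,\qquad\Sigma_0=2Q^2+(4w-2)\Lambda+\delta\Lambda/\xi .
\end{equation}
From \eqref{eq:deltas}, \eqref{eq:frame} and $\delta\phi=(R+\ell)\xi$ we get
\[
\frac{\delta w}\xi=(w-1)^2-\Omega_{nn}+\ell(R+\ell),\qquad
\frac{\delta\ell}\xi=\Omega_{en}-(w-1)R,\qquad
\frac{\delta G}\xi=-3\sum m_ir_i^{-3}\omega_i .
\]
Together with \eqref{eq:nn}, these give
\begin{equation}\label{eq:dL}
2w\Lambda+\frac{\delta\Lambda}\xi=8w^2(w-1)+8w\ell^2+4\ell R+4\ell\Omega_{en}+2wH+\sum m_ir_i^{-3}(3\omega_i-4w).
\end{equation}

\smallskip\noindent\emph{Step 2: integration by parts.}
For a function $F$ write $[F]=\dot F+(2R+Q)F$, so that $(v^2\xi^3F)^{\cdot}=v^2\xi^3[F]$. We take
\[
F=2(w-1)Q-\tfrac12\cos\chi .
\]
By \eqref{eq:asym} and \eqref{eq:Yasym}, $v^2\xi^3F=O(t^{4/3})$ as $t\to0$, and similarly at $T$. Hence
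\[
M(T)=-\int_0^Tv^2\xi^3\,\Sigma\,dt,\qquad\Sigma=\Sigma_0+[F],
\]
and we will show that $\Sigma>0$.

Using $\dot Q=-RQ-\Lambda$ and \eqref{eq:dots}, we have
\[
[2(w-1)Q]=2(w-1)\big((R+Q)Q-\Lambda\big)-2(\Omega_{en}+2\ell w)Q .
\]
Adding this to $\Sigma_0$, and using \eqref{eq:dL} and $Q=R+2\ell$, gives
\[
\Sigma_0+[2(w-1)Q]=2wQ^2+2(w-1)(R^2+4w^2)+2(wH-\Omega_{en}R)+\sum m_ir_i^{-3}(3\omega_i-4w).
\]
Put $\chi_1=\chi$, $\chi_2=\pi-\chi$ and $d_i=\sin(\chi_i-2\alpha_i)/\sin\chi$. By Lemma \ref{lem:prufer} we have $2\alpha_i<\chi_i<\pi$, so $d_i>0$. Since $R=2w\cot\chi$, \eqref{eq:hess} turns the last identity into
\begin{equation}\label{eq:S1}
\Sigma_0+[2(w-1)Q]=2wQ^2+\frac{8w^2(w-1)}{\sin^2\chi}+\sum m_ir_i^{-3}(6wd_i+3\omega_i-4w).
\end{equation}

Next, $\dot\chi\ge2w$ gives
\[
[-\tfrac12\cos\chi]\ge w\sin\chi-(R+\tfrac12Q)\cos\chi .
\]
Also $2wQ^2\ge2Q\cos\chi-\cos^2\chi/(2w)$. Adding these two inequalities,
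\begin{equation}\label{eq:S2}
2wQ^2+[-\tfrac12\cos\chi]\ge\frac w{\sin\chi}-\frac{\cos^2\chi}{2w}+3\ell\cos\chi\ge w+3\ell\cos\chi .
\end{equation}
The last step uses $w\ge1$ and $1/\sin\chi\ge1+\frac12\cos^2\chi$.

\smallskip\noindent\emph{Step 3: positivity.}
In \eqref{eq:S1} write $r_i^{-3}=g_i+1$, and use $\sum m_i(6wd_i+3\omega_i-4w)\ge3-4w$. With \eqref{eq:S2} this gives
\[
\Sigma\ge\Big(\frac{8w^2}{\sin^2\chi}-3\Big)(w-1)+3\ell\cos\chi+\sum m_ig_i(6wd_i+3\omega_i-4w).
\]
Substitute \eqref{eq:wl} for $w-1$ and $\ell$ in the first two terms. With $s_i=\sin\alpha_i$ and $c_i=\cos\alpha_i$, we obtain $\Sigma\ge\sum m_ig_iE_i/\omega_i$, where
\[
E_i=\frac{8w^2s_i^2}{\sin^2\chi}+w\omega_i(6d_i-4)+3\omega_i^2-3s_i^2-3s_ic_i\cos\chi_i .
\]
Let $j_i=\sin2\alpha_i/\sin\chi$. Expanding $2(2ws_i/\sin\chi-c_i\omega_i)^2\ge0$ shows that the first term of $E_i$ is at least $4w\omega_ij_i-2c_i^2\omega_i^2$. Since $\sin\chi_i\le\sin2\alpha_i+\sin(\chi_i-2\alpha_i)$, we have $j_i+d_i\ge1$, and so $4j_i+6d_i-4\ge0$. Finally $\omega_i\ge1$ and $\cos\chi_i\le\cos2\alpha_i$. With $h=\tan\alpha_i>0$, we conclude that
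\[
E_i\ge3-2c_i^2-3s_i^2-3s_ic_i\cos2\alpha_i=c_i^4\,(3h^3+h^2-3h+1).
\]
The last factor equals $(h-\frac12)^2(3h+4)+h/4$, which is positive. So $\Sigma>0$, and $M(T)<0$.
\end{proof}

\section{Continuation of the branches}\label{sec:branches}

Fix $\mu$. We first need a starting point for the continuation, and a way to exclude short orbits beyond the fold. Both come from one shooting argument.

\begin{lemma}\label{lem:shoot}
(i) For $C\le-61$ there is exactly one short orbit.

(ii) At any level $C$ which has short orbits, the one with the least ejection angle is critical or of lower type.
\end{lemma}

\begin{proof}
In case (i) let $\UU=\DD$ and $\bar a=\pi/2$. In case (ii) let $\bar a$ be the least ejection angle, which exists by Lemma \ref{lem:compact}, and let $\UU\subset\DD$ be the region between that orbit and the segment. Call the curved part of $\partial\UU$, without the primaries, \emph{the arc}.

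For $a\in(0,\bar a)$ the ejection orbit enters the interior of $\UU$. While it stays there, \eqref{eq:angmom} shows that $\dot\theta_1<-1$ and that it cannot return to $m_1$. So it reaches $\partial\UU$ by time $a$. We write $a\in A$ if it first does so on the segment, and $a\in B$ if it first does so on the arc. Otherwise it collides with $m_2$ and is a short orbit.

The sets $A$ and $B$ are open, because the crossings are transversal. On the segment this follows from $\dot\theta_1<0$. On the arc in case (ii), a tangency would give two orbits with the same position and velocity, since both turn clockwise about $m_1$ and have the same energy. At a clockwise tangency with the semicircle in case (i), we have $\nn=2z-1$ and $\Omega_n=-\sum m_ig_ir_i^2$. Then \eqref{eq:45} and $v\ge8$ give
\[
\frac{d^2}{dt^2}\,|z-\tfrac12|^2=2v^2-2v+\Omega_n\ge\tfrac65v^2-2v>0,
\]
which is impossible for an orbit arriving from inside.

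Small angles belong to $A$. Indeed, up to the exit time, which is at most $a$, both $r_1$ and $\theta_1$ are small, so the orbit is far from the arc.

(i) As in Lemma \ref{lem:shape}, the orbit with $a=\pi/2$ lies outside $\DD$ at arbitrarily small times, and $y>0$ for small times. So angles close to $\pi/2$ belong to $B$. Since $(0,\bar a)$ is connected, a short orbit exists.

By Lemmas \ref{lem:prufer} and \ref{lem:index}, every short orbit at this level is interior and of lower type. So $\partial_af>0$ on $(0,\pi]$, with a simple zero at $0$. For slightly smaller angles, the graph of $f$ lies below the short orbit and has $f(\pi)<0$, so these angles are in $A$. For slightly larger angles $f>0$ on $(0,\pi]$, so the orbit leaves $\DD$ without meeting the segment, and these angles are in $B$. Thus the short orbits are finite in number, and each has $A$ on its left and $B$ on its right. The interval between two consecutive ones would meet both $A$ and $B$ and be covered by them, which is impossible.

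(ii) Suppose the orbit with angle $\bar a$ is of upper type. Then $\partial_af<0$ at some $\zeta_1\in(0,\pi)$. For $a$ slightly less than $\bar a$, the graph of $f$ is positive on $(0,\zeta_1]$ and lies above the arc at $\zeta_1$. So $B\neq\emptyset$. By connectedness there is a short orbit with $a<\bar a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:exist} and \ref{th:fold}]
Lemma \ref{lem:compact} and the Implicit Function Theorem give two local descriptions.
\begin{enumerate}
\item[(L1)] Near a transverse interior orbit, the short orbits form one analytic branch parameterized by $C$, and they all have the same type.
\item[(L2)] Near a critical orbit $(a',C')$, the short orbits form an analytic curve $C=C'-k(a-a')^2+\cdots$ with $k>0$. They are transverse for $a\ne a'$, of lower type for $a<a'$, and of upper type for $a>a'$.
\end{enumerate}
For (L2) we use Lemma \ref{lem:prufer} and Proposition \ref{prop:fold}. The types are determined by the sign of $Y(T)$, which is that of $\Phi_a$.

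\smallskip\noindent\emph{Step 1: decreasing $C$.}
Consider a short orbit at level $C_1$ which is either of lower type, or of upper type with $C_1\le2$. We claim that it lies on a branch of the same type defined for all $C\le C_1$.

By Lemmas \ref{lem:two}, \ref{lem:prufer} and \ref{lem:index}, orbits of these two kinds are interior and transverse, so (L1) applies to them. Suppose the branch is defined on $(C',C_1]$, with $C'$ finite. By Lemma \ref{lem:compact} it accumulates at a short orbit at level $C'$. This orbit is approached from larger values of $C$, so by (L2) it is not critical. Since the other two types are open conditions, it has the type of the branch, and (L1) continues the branch past $C'$. This proves the claim.

At level $-61$ there is only one short orbit, and it is of lower type. By Step 1 and the local uniqueness in (L1), \emph{each level has at most one orbit of lower type, and no orbit with $C\le2$ is of upper type.}

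\smallskip\noindent\emph{Step 2: increasing $C$.}
The orbits of lower type therefore form a single analytic branch, defined on a maximal interval $(-\infty,C^*)$. By Lemma \ref{lem:shape}, $C^*\le17/4$. As $C\to C^*$ the branch accumulates at a short orbit. This orbit is not of upper type, by openness, and not of lower type, by maximality. So it is critical, and by (L2) the branch converges to it.

By (L2), any critical orbit is a limit of orbits of lower type, so this is the only critical orbit. Also by (L2), there is a branch of upper type at the levels just below $C^*$. Since no orbit with $C\le2$ is of upper type, $C^*>2$. This proves part (c) of Theorem \ref{th:fold}. It also shows that for $C\le2$ the only short orbit is the one of lower type.

\smallskip\noindent\emph{Step 3: larger $C$.}
For $C>C^*$ no orbit is critical or of lower type. By Lemma \ref{lem:shoot}(ii) there are no short orbits at all. This proves part (a).

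\smallskip\noindent\emph{Step 4: dependence on $\mu$.}
At the critical orbit, the Jacobian determinant of $(\Phi,\Phi_a)$ with respect to $(a,C)$ is $-\Phi_C\Phi_{aa}\ne0$. So the solution of $\Phi=\Phi_a=0$ continues analytically in $\mu$. The orbits obtained are short, by Lemma \ref{lem:compact}, and critical, since the zeros of $Y$ are simple. By uniqueness of the critical orbit, $C^*$ is analytic. Its symmetry follows from (a) and \eqref{eq:sym}. In the same way, $\Phi_a\neq0$ shows that the orbit of lower type is analytic in $(\mu,C)$. This proves part (b) and Theorem \ref{th:exist}.
\end{proof}

\section{Optimality of the range of energies}\label{sec:kam}

We use Moser's twist theorem \cite{Moser} in the following form. Let $P_0(\theta,J)=(\theta+g(J),J)$ be analytic on a closed annulus, with $g'\neq0$. Then every analytic exact symplectic map which is sufficiently $C^\infty$ close to $P_0$ has an invariant curve inside the annulus, which is a graph over $\theta$. The use of this theorem near collision orbits goes back to Chenciner and Llibre \cite{CL}.

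\begin{proof}[Proof of Theorem \ref{th:sharp}]
On the circle $r_1=1/2$ we have $2\Omega\le17/4$, so no orbit with $C>17/4$ crosses it. By compactness of $[2+\varepsilon,17/4]$, it is enough to fix $C_0>2$ and to treat $(\mu,C)$ near $(0,C_0)$.

Let $p=\dot z+iz$, $J=z\times p$ and $\Omega_i=r_i^2/2+1/r_i$. The motion is Hamiltonian, on the level
\[
\tfrac12|p|^2-J-1/r_1+\mu(\Omega_1-\Omega_2)=-C/2 .
\]
In the Levi-Civita variables $z=u^2$, $p=q/(2\bar u)$, it becomes the flow on the zero level of
\[
K=\tfrac18|q|^2+\tfrac12|u|^2(C-u\times q)-1+\mu|u|^2(\Omega_1-\Omega_2),
\]
where $(u,q)$ is identified with $(-u,-q)$. The function $K$ is analytic in $(u,q,\mu,C)$ for $|u|<1$, including at $\mu=0$.

For $(\mu,C)=(0,C_0)$ and small $|J|$, the orbits are rotating Kepler ellipses with semimajor axis $1/(C_0-2J)$. Choose $\kappa>0$ so small that the ellipses with $|J|\le4\kappa$ are not circular, and that $2/(C_0-8\kappa)<1$. They then lie in a compact part of $\{r_1<1\}$. Their apocenters form an annulus transverse to the flow, with coordinates $(\theta,J)$, where $\theta=\arg z$. The return map is
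\[
P_0(\theta,J)=\big(\theta-2\pi(C_0-2J)^{-3/2},\,J\big),
\]
which is a twist map.

For $(\mu,C)$ near $(0,C_0)$ the section $\dot r_1=0$ persists. The return map $P$ of the regularized flow is analytic on $|J|\le3\kappa$, and $C^\infty$ close to $P_0$. It is exact symplectic, because the Liouville form $q\cdot du=p\cdot dz$ restricts to $J\,d\theta$ on the section. By Moser's theorem, $P$ has an invariant graph in $\kappa<J<2\kappa$ and another in $-2\kappa<J<-\kappa$. The annulus between them is invariant, and orbits through it remain in $\{r_1<1\}$ for all time.

For $\mu=0$ the orbits ejected from $m_1$ have $J=0$. So for $(\mu,C)$ near $(0,C_0)$ they all reach the section with $|J|<\kappa$, and without leaving $\{r_1<1\}$. Hence they never reach $m_2$, even if continued through collisions with $m_1$. By symmetry there are no $m_2$ to $m_1$ orbits either. The last assertion of the theorem now follows from Theorem \ref{th:exist}.
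\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mass}]
The function $C^*$ is analytic, symmetric, greater than $2$, and tends to $2$ at both ends of $(0,1)$. So its critical values can accumulate only at $2$. Let $C\in(2,\max C^*)$ be a regular value, and let $\mu_*<1/2$ be the least solution of $C^*(\mu)=C$. Then $dC^*/d\mu>0$ at $\mu_*$. At the critical orbit we therefore have $\Phi_\mu=-\Phi_C\,dC^*/d\mu>0$ and $\Phi_{aa}<0$, and the Implicit Function Theorem gives the two branches.
\end{proof}

\appendix
\section{Remarks on the literature}\label{sec:lit}

The problem of following heteroclinic ejection-collision orbits in parameters, and the discovery of their saddle node bifurcations near $C=2$, are taken from \cite{AM}. The two approaches give different information. Validated numerics, as in \cite{AM,CKM}, apply to orbits of any shape and locate bifurcations very precisely. Our method applies only to short orbits, but treats all parameters at once. In the same way, \cite{GLS} constructs infinitely many heteroclinic orbits with large excursions, for small $\mu$ and $C=O(\mu)$, and our results do not recover these.

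Symplectic methods give homoclinic consecutive collisions below and slightly above the first critical energy \cite{FZ,BF}. Bro\'ci\'c and Frauenfelder \cite{BF} show that, slightly above that energy, the wrapped Floer homology generated by heteroclinic collisions vanishes. They ask whether such generators might nevertheless be shown to exist. For small $\mu$ these energies correspond to $C$ near $3$, and the proof of Theorem \ref{th:sharp} shows that there are none.

Connecting orbits at positive energy, for Hamiltonians related to the CRTBP, are studied in \cite{CFMW}. In our normalization positive energy means $C<\mu(1-\mu)$. There the Maupertuis functional is a Finsler length, and one expects existence alone to follow by minimization. This structure is lost globally when $\mu(1-\mu)<C\le2$. For minimization at fixed time in restricted problems we refer to the recent work of Chen and Yu \cite{CY}.

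Several of our tools are classical. Shooting arguments in the CRTBP go back to Birkhoff's construction of the retrograde orbit \cite{Bir}. Equation \eqref{eq:hill} is Hill's equation for the normal displacement; see \cite{Bir,Sz}. The comparison arguments of Section \ref{sec:var} use the methods of Sturm, Picone and Pr\"ufer. The scheme of Section \ref{sec:branches}, in which a minimal branch is followed up to a quadratic turning point, is modeled on the theory of convex elliptic eigenvalue problems \cite{CR}. We have not found the identity in Lemma \ref{lem:two}, the supersolutions in Lemma \ref{lem:prufer}, or the inequality in Proposition \ref{prop:fold} in earlier work.

\end{document}
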